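\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\si}{\mathbb{S}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\partial}
\newcommand{\vx}{\vec x}

\title{\bf A direct proof of the Cauchy formula\\ for slice monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cauchy integral formula of Colombo, Sabadini and Struppa directly from the
definition of slice monogenic function. The argument of the function is contracted to a point
while the kernel is kept fixed, and the integral does not change. We use neither the Splitting
Lemma nor any theorem on holomorphic functions, and we do not assume that the derivatives are
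continuous. The power series expansion and the formula with the noncommutative kernel follow.
\end{abstract}

\section{Introduction}

Slice monogenic functions were introduced by Colombo, Sabadini and Struppa in \cite{css}, as a
Clifford algebra counterpart of the regular quaternionic functions of Gentili and Struppa
\cite{gs}. The central result of \cite{css} is a Cauchy integral formula, Theorem 3.1 there,
from which the Cauchy estimates, the Liouville theorem and the Laurent expansion are developed.

The proofs of this formula known to us are reductions to complex analysis. In \cite{css} an
imaginary unit $I$ is completed to a system of generators of the algebra, the function is split
into $2^{n-1}$ holomorphic components, and the classical Cauchy formula is applied to each of
them. The choice of generators can be avoided, because left multiplication by $I$ is a complex
structure on the algebra; see Ghiloni and Perotti \cite[Section 4]{gp}. Either way, the whole
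analytic difficulty is left to the classical formula, which is the case $n=1$ of the theorem.
Since the functions are only assumed to be differentiable, a complete proof along these lines
starts with Goursat's lemma, goes on to primitives or to a change of contour, and then deals with
the singularity of the kernel. Klazar \cite[Section 2]{klazar} gives a deliberately minimal
version of this route, for rectangular contours.

In this note Goursat's subdivision is the only one of these steps that remains. We replace
$f(\zeta)$ by $f(\vx+s(\zeta-\vx))$ in the Cauchy integral and leave the kernel on the original
circle. For $s=0$ the result is $f(\vx)$, and one application of the chain rule shows that the
integrand is a component of a divergence free field in the parameter plane. Hence the integral
does not depend on $s$. The kernel is never differentiated and never becomes singular. No
splitting, primitive, difference quotient or homotopy theorem is needed.

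The ingredients are classical. The contraction of a contour by a dilation is used in
\cite[pp.~363--365]{mf}; see also Lax \cite{lax} and, for the integral formula, Yang's account
\cite{yang} of Lax's argument. This is the closest earlier proof, but it differentiates under the
integral sign, which mere differentiability of $f$ does not justify. Lemma \ref{flux} below is a
known form of Green's theorem (see Acker \cite{acker}), proved by the method of Goursat
\cite{goursat}, and the idea of subdividing the parameter domain of a homotopy is found in
Hanche-Olsen \cite{ho}. Our contribution is to combine these devices so that they give the theorem
of \cite{css}, under its original hypotheses, in one step. The simplification concerns the
complete argument, starting from real calculus. If the classical vector valued formula is taken
for granted, the reduction by the complex structure is immediate, and we do not claim to shorten it.

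The proof consists of Lemma \ref{flux} and Theorem \ref{cauchy}. The two corollaries at the end
are known results, included to show that they too require no splitting.

\section{Slice monogenic functions and divergence free fields}

We write $\rr_n$ for the real Clifford algebra with generators $e_1,\ldots,e_n$ and relations
$e_ie_j+e_je_i=-2\delta_{ij}$, and we give it the Euclidean norm. A point of $\rr^{n+1}$ is
regarded as the element $\vx=x_0+x_1e_1+\ldots+x_ne_n$ of $\rr_n$. Let $\si$ be the set of those
$\vx$ with $x_0=0$ and $|\vx|=1$. Each $I\in\si$ satisfies $I^2=-1$, so $L_I=\rr+I\rr$ is a
commutative subalgebra, isometrically isomorphic to $\cc$. The planes $L_I$ cover $\rr^{n+1}$ and
all contain $\rr$. Throughout, $B=\{\vx\in\rr^{n+1}:|\vx|<R\}$.

\begin{definition}[\cite{css}]
A real differentiable function $f:B\to\rr_n$ is called slice monogenic, or s-monogenic, if for
every $I\in\si$
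$$
\left(\frac{\pp}{\pp u}+I\frac{\pp}{\pp v}\right)f(u+Iv)=0\qquad\text{on } B\cap L_I.
$$
\end{definition}

Put $f'=\pp f/\pp x_0$. On $L_I$ the equation reads $\pp_vf=I\pp_uf=If'$. By the real chain rule,
if $z=u+Iv$ is a differentiable curve in $B\cap L_I$ with parameter $\tau$, then
\begin{equation}\label{chain}
\frac{d}{d\tau}f(z)=\frac{du}{d\tau}f'(z)+\frac{dv}{d\tau}If'(z)=\frac{dz}{d\tau}\,f'(z).
\end{equation}

Besides (\ref{chain}), we only need the following fact about functions of two real variables.

\begin{lemma}\label{flux}
Let $P(s,t)$ and $Q(s,t)$ be $\rr_n$-valued functions, differentiable in a neighborhood of
$K=[a,b]\times[c,d]$, with $\pp_sP+\pp_tQ=0$ on $K$. Then the flux
$$
\Phi(K)=\int_c^d\big(P(b,t)-P(a,t)\big)\,dt+\int_a^b\big(Q(s,d)-Q(s,c)\big)\,ds
$$
is zero.
\end{lemma}

\begin{proof}
Let $h=b-a$ and $k=d-c$. Cut $K$ into four equal rectangles by halving its sides. Their fluxes
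add up to $\Phi(K)$, since the inner sides cancel. Keep one with the largest $|\Phi|$ and repeat.
This gives nested rectangles $K_m=[a_m,b_m]\times[c_m,d_m]$, with sides $2^{-m}h$ and $2^{-m}k$,
such that $|\Phi(K)|\le 4^m|\Phi(K_m)|$. Let $w$ be their common point. Differentiability at $w$
gives, uniformly for $(s,t)\in K_m$,
\begin{align*}
P(b_m,t)-P(a_m,t)&=2^{-m}h\,\pp_sP(w)+o(2^{-m}),\\
Q(s,d_m)-Q(s,c_m)&=2^{-m}k\,\pp_tQ(w)+o(2^{-m}).
\end{align*}
Integrating, we get $4^m\Phi(K_m)=hk\,(\pp_sP+\pp_tQ)(w)+o(1)\to0$. Hence $\Phi(K)=0$.
\end{proof}

\section{The Cauchy formula and two consequences}

For $I\in\si$ and $r>0$, let $\pp\Delta_I(0,r)$ be the circle
$\zeta=\zeta(t)=r(\cos t+I\sin t)$, $0\le t\le2\pi$. As in \cite{css} we set
$d\zeta_I=-d\zeta\,I$. Since $d\zeta/dt=I\zeta$, this means that $d\zeta_I=\zeta\,dt$.

\begin{theorem}[Cauchy formula]\label{cauchy}
Let $f:B\to\rr_n$ be s-monogenic, let $|\vx|<r<R$, and let $I\in\si$ be such that $\vx\in L_I$.
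Then
\begin{equation}\label{formula}
f(\vx)=\frac1{2\pi}\int_{\pp\Delta_I(0,r)}(\zeta-\vx)^{-1}\,d\zeta_I\,f(\zeta).
\end{equation}
\end{theorem}

\begin{proof}
The elements $\zeta$, $\vx$ and $I$ lie in $L_I$, so they commute. Put
\begin{equation}\label{geom}
\kappa(t)=(\zeta-\vx)^{-1}\zeta=\sum_{m\ge0}\vx^{\,m}\zeta^{-m}.
\end{equation}
The series converges uniformly in $t$, and its terms with $m\ge1$ have mean zero. Thus
$\int_0^{2\pi}\kappa(t)\,dt=2\pi$. For $0\le s\le1$ the point $z=\vx+s(\zeta-\vx)$ lies in the
convex set $B\cap L_I$, and we define
$$
\Psi(s)=\frac1{2\pi}\int_0^{2\pi}\kappa(t)\,f(z)\,dt .
$$
Then $\Psi$ is continuous on $[0,1]$, its value $\Psi(0)$ is $f(\vx)$, and $\Psi(1)$ is the right
hand side of (\ref{formula}).

Let $0<\varepsilon<1$. The functions $P=\kappa(t)f(z)$ and $Q=s^{-1}If(z)$ are differentiable in
a neighborhood of $[\varepsilon,1]\times[0,2\pi]$. Since $\pp_sz=\zeta-\vx$ and $\pp_tz=sI\zeta$,
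formula (\ref{chain}) gives
$$
\pp_sP=\kappa(t)(\zeta-\vx)f'(z)=\zeta f'(z),\qquad
\pp_tQ=I^2\zeta f'(z)=-\zeta f'(z).
$$
So Lemma \ref{flux} applies to this rectangle. As $Q(s,2\pi)=Q(s,0)$, it says that
$\Psi(1)=\Psi(\varepsilon)$. Letting $\varepsilon\to0$ we obtain $\Psi(1)=\Psi(0)$.
\end{proof}

\begin{remark}{\rm
Taking $I=(\vx-x_0)/|\vx-x_0|$, or any $I\in\si$ when $\vx$ is real, we obtain
\cite[Theorem 3.1]{css}. The requirement there that the disc contain $\vx$ has to be read as
$|\vx|<r$, since otherwise the kernel has a pole on the path of integration. Our proof uses the
hypotheses on $f$ only on the single plane $L_I$.}
\end{remark}

We now recover the expansion of \cite[Proposition 2.9]{css}.

\begin{corol}\label{taylor}
Let $f:B\to\rr_n$ be s-monogenic. Then $f(\vx)=\sum_{m\ge0}\vx^{\,m}a_m$ on $B$, where, for every
$I\in\si$ and every $0<r<R$,
$$
a_m=\frac1{m!}\frac{\pp^mf}{\pp x_0^m}(0)
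=\frac1{2\pi}\int_{\pp\Delta_I(0,r)}\zeta^{-1-m}\,d\zeta_I\,f(\zeta).
$$
\end{corol}

\begin{proof}
Call the last expression $a_m(I,r)$. Inserting (\ref{geom}) in (\ref{formula}) we get
$f(\vx)=\sum_m\vx^{\,m}a_m(I,r)$ for $\vx\in L_I$ with $|\vx|<r$. For real $\vx$ this is an
ordinary power series in one real variable. Its coefficients are therefore the Taylor coefficients
at $0$ of the restriction of $f$ to the real axis, and do not depend on $I$ or $r$. Every
$\vx\in B$ is covered by some choice of $I$ and $r$.
\end{proof}

\subsection{The formula with the noncommutative kernel}

The point $\vx$ need not lie in the plane of integration, provided the kernel is modified. The
series below was summed in \cite[Section 5.1]{css}, and the integral formula is due to Colombo and
Sabadini \cite{cs}. The first identity in (\ref{resolvent}) is the scalar form of the resolvent
equation of the functional calculus in \cite{newfunc}. For $\zeta\in\rr^{n+1}$ with real part
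$\zeta_0$ we write $\bar\zeta=2\zeta_0-\zeta$.

\begin{corol}
If $\vx,\zeta\in\rr^{n+1}$ and $|\vx|<|\zeta|$, then
$$
S(\vx,\zeta):=\sum_{m\ge0}\vx^{\,m}\zeta^{-1-m}
=-(\vx^{\,2}-2\zeta_0\vx+|\zeta|^2)^{-1}(\vx-\bar\zeta).
$$
If $f:B\to\rr_n$ is s-monogenic and $|\vx|<r<R$, then for every $I\in\si$
$$
f(\vx)=\frac1{2\pi}\int_{\pp\Delta_I(0,r)}S(\vx,\zeta)\,d\zeta_I\,f(\zeta).
$$
\end{corol}

\begin{proof}
There is a constant $C$ with $|ab|\le C|a||b|$ on $\rr_n$, so the $m$-th term of $S$ has norm at
most $C|\vx|^m|\zeta|^{-1-m}$. Hence the series converges, uniformly for $|\zeta|=r>|\vx|$, and
the integral formula follows from Corollary \ref{taylor} by termwise integration. Shifting the
index of summation we find
\begin{equation}\label{resolvent}
\vx S=S\zeta-1,\qquad\text{and so}\qquad \vx^{\,2}S=S\zeta^2-\zeta-\vx.
\end{equation}
The real polynomial $q(X)=X^2-2\zeta_0X+|\zeta|^2$ vanishes at $\zeta$, and (\ref{resolvent}) gives
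$$
q(\vx)S=Sq(\zeta)+2\zeta_0-\zeta-\vx=\bar\zeta-\vx.
$$
Finally, choose $J\in\si$ with $\vx\in L_J$. The roots of $q$ in the field $L_J$ have modulus
$|\zeta|>|\vx|$, so $q(\vx)$ is a nonzero element of $L_J$ and is invertible.
\end{proof}

\end{document}
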